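\documentclass[preprint,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\n}{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newtheorem{result}{Result}

\begin{document}

\title{Optimal Bounds and Reentrance for Black Hole Phase Transitions under Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In the free energy landscape approach, a black hole phase transition is a noise-driven passage between two wells of an off-shell Gibbs function. Ho recently let the noise depend on the horizon radius. He studied one family of profiles numerically and concluded that such noise generally obstructs the formation of black holes. In this work we treat all noises whose intensity varies by at most a given factor $\kappa$. For the Schwarzschild-AdS and RN-AdS systems we obtain optimal bounds on the probability of the large black hole, valid at any strength of an It\^o noise. In the semiclassical limit black holes are shown to form for every profile. The transition temperature then ranges over exactly the window in which the ratio of the two free energy barriers lies between $1/\kappa$ and $\kappa$, and for the Hawking-Page transition this window is given in closed form. The same window law is proved, and shown to be optimal, when no explicit effective free energy is available: for several order parameters, with inertia, and for anisotropic noise whose intensity depends on the history. This covers the Kerr-Newman-AdS black hole. Inside the window there is a dichotomy. With the radius as the only order parameter the transition is unique. Once the charge fluctuates as well, suitable temperature-independent friction and noise produce any number of reentrant Hawking-Page transitions, however close $\kappa$ is to one.

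\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%
\section{Introduction}

Black holes carry entropy \cite{B} and radiate thermally \cite{H}, and in anti-de Sitter (AdS) space they undergo phase transitions. The basic examples are the Hawking-Page transition between thermal AdS and a large black hole \cite{HP}, and the small/large transition of the Reissner-Nordstr\"om (RN)-AdS black hole \cite{CEJM,KM}. Some black holes also show reentrant transitions, in which a phase disappears and then returns as the temperature is raised \cite{AKM}.

Li, Wang and Zhang described the kinetics of such transitions as Brownian motion of the horizon radius on an off-shell free energy landscape \cite{LW1,LW2}. The landscape can be obtained from conical geometries \cite{LW3} or from constrained instantons \cite{WLLW}. The dynamics has been extended to include inertia \cite{LZW} and a fluctuating charge \cite{LLZW,LW5}, and its fluctuation theorems have been derived \cite{LiuW}. In these models noise and friction obey the fluctuation-dissipation relation, so the stable phase is the equilibrium one.

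Ho \cite{Ho} dropped this relation by multiplying the noise by a profile $g(r)$, which defines an effective free energy through the stationary state. Since its extrema are in general off shell, he concluded that black holes are hard to form. For a family of circular-arc profiles he also found numerically that the transition temperature moves. Multiplicative noise has since been studied in a stochastic Ricci flow model as well \cite{WLM}. The true profile is unknown, so one would like statements that hold for all profiles. To our knowledge none have been given for these transitions.

Several relevant tools exist in statistical physics. Landauer showed that local heating changes the relative stability of two wells \cite{La}, and the one-dimensional stationary state is classical \cite{vK,R}. Stationary occupations and escape rates have been bounded in terms of dissipated heat \cite{MN,SFEF}. Weak Markovian noise is described by the theory of Freidlin and Wentzell \cite{FW}. In spatially extended systems, multiplicative noise is known to cause reentrance as a function of the noise intensity \cite{VPT}.

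In this work we assume only that the noise intensity varies by at most a factor $\kappa$, and we determine what the noise can then do to the transition. Sects.~III and IV treat the model of \cite{Ho} for every profile. Sect.~V extends the bounds to dynamics without detailed balance. Sect.~VI applies them to the Kerr-Newman-AdS black hole and constructs the reentrant transitions. All results are analytic.

%%%%%%%%%%%%%%%%%
\section{Fokker-Planck equation}

We use the dimensionless horizon radius $r=r_+/L$, charge $q=Q/L$ and ensemble temperature $T=\mathcal{T}L$, where $L$ is the AdS radius. The off-shell free energy of the RN-AdS black hole is \cite{LW1,LW2}
\be
G_0=m-TS,\qquad m=\frac12\left(r+r^3+\frac{q^2}{r}\right),\qquad S=\pi r^2 .
\label{G0}
\ee
Its derivative is
\be
G_0'=2\pi r\,(T_H-T),\qquad T_H=\frac{1}{4\pi r}\left(1+3r^2-\frac{q^2}{r^2}\right),
\ee
with $T_H$ the Hawking temperature.

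For $0<q<1/6$, $T_H$ has a local minimum $T_m$ and a local maximum $T_M$. When $T_m<T<T_M$, $G_0$ has minima at $r_1$ and $r_3$, the small and large black holes, and a maximum at $r_2$ between them. The Schwarzschild-AdS case $q=0$ is included by setting $r_1=0$ (thermal AdS), $T_m=\sqrt3/2\pi$ and $T_M=\infty$. We call $r<r_2$ basin 1 and $r>r_2$ basin 3.

The two barriers and their ratio are
\be
\Delta_1=G_0(r_2)-G_0(r_1),\qquad \Delta_3=G_0(r_2)-G_0(r_3),\qquad R=\frac{\Delta_3}{\Delta_1}.
\ee
Writing $S_i=S(r_i)$, we have
\be
\frac{d\Delta_1}{dT}=-(S_2-S_1)<0,\qquad \frac{d\Delta_3}{dT}=S_3-S_2>0 .
\label{mono}
\ee
Thus $R$ increases strictly from $0$ to $\infty$ on $(T_m,T_M)$. The equilibrium transition is at $R=1$.

After a rescaling of time, the Langevin equation of \cite{Ho} reads
\be
\dot r=-G_0'+g(r)\,\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2D\,\delta(t-t'),\qquad D=\epsilon T .
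\label{LE}
\ee
Here $\epsilon=k/L^2$. With the Boltzmann constant $k=1$, this is the squared ratio of the Planck length to $L$. The semiclassical limit is therefore $\epsilon\to0$, while the plots in \cite{Ho} have $\epsilon=1$. The Fokker-Planck equation is \cite{R}
\be
\partial_tP=\partial_r\left[(G_0'-\lambda Dgg')P\right]+D\,\partial_r^2(g^2P),
\ee
with $\lambda=0$ for the It\^o rule and $\lambda=1$ for the Stratonovich rule. With no flux through $r=0$, the stationary state is $P_0\propto e^{-G/D}$, where
\be
G=\Psi+(2-\lambda)D\ln g,\qquad \Psi(r)=\int_{r_2}^r\frac{G_0'}{g^2}\,dr .
\label{G}
\ee
This $G$ is the effective free energy of \cite{Ho}.

We allow every continuous, temperature-independent profile with
\be
0<g_-\le g(r)\le g_+,\qquad \kappa\equiv g_+^2/g_-^2>1,
\label{adm}
\ee
and call $\kappa$ the contrast. By (\ref{mono}) there are unique temperatures $T_-<T_+$ such that
\be
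R(T_\pm)=\kappa^{\pm1}.
\label{win}
\ee
We refer to $(T_-,T_+)$ as the window.

%%%%%%%%%%%%%%%%%
\section{Effective free energy landscape}

We first keep $\epsilon$ arbitrary and use the It\^o rule. Put $u=g^2$. The stationary probabilities of the two basins satisfy $p_3/p_1=Z_3[u]/Z_1[u]$, where $Z_i[u]=h_i(r_2)$ and
\be
h_1(r)=e^{\Psi(r)/D}\int_0^r\frac{e^{-\Psi/D}}{u}\,dr',\qquad
h_3(r)=e^{\Psi(r)/D}\int_r^\infty\frac{e^{-\Psi/D}}{u}\,dr' .
\ee
These functions obey
\be
uh_1'=1+G_0'h_1/D,\qquad uh_3'=-1+G_0'h_3/D .
\label{ode}
\ee

We claim that $h_1'>0$ in basin 1 and $h_3'<0$ in basin 3. On $[r_1,r_3]$ this follows from the sign of $G_0'$. Outside that interval $G_0''=3r+q^2/r^3-2\pi T$ is positive. Indeed it has at most two zeros (one if $q=0$), and by Rolle's theorem they lie between the extrema of $G_0$. Hence for $r>r_3$
\be
\frac{G_0'(r)h_3(r)}{D}<e^{\Psi(r)/D}\int_r^\infty\frac{\Psi'}{D}\,e^{-\Psi/D}dr'=1 .
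\ee
In the same way $|G_0'|h_1/D<1$ for $r<r_1$. This proves the claim.

Let $\tilde u$ be a second profile, with corresponding $\tilde\Psi$. We differentiate $h_ie^{-\tilde\Psi/D}$ using (\ref{ode}) and integrate over basin $i$. The boundary terms at $0$ and $\infty$ vanish, and we obtain
\be
Z_i[\tilde u]-Z_i[u]=-\int_{{\rm basin}\ i}\left(1-\frac{u}{\tilde u}\right)|h_i'|\,e^{-\tilde\Psi/D}dr .
\label{comp}
\ee
So $Z_i$ decreases when the noise is raised anywhere in basin $i$. Comparison with constant profiles gives
\be
\frac{Z_3[g_+^2]}{Z_1[g_-^2]}\le\frac{p_3}{p_1}\le\frac{Z_3[g_-^2]}{Z_1[g_+^2]},
\label{odds}
\ee
where, for a constant $\theta$,
\be
Z_i[\theta]=\frac1\theta\int_{{\rm basin}\ i}e^{-[G_0(r)-G_0(r_2)]/D\theta}\,dr .
\ee
By dominated convergence, both bounds are approached by smooth profiles that tend to a step at $r_2$.

The bounds persist if $g(r)$ is replaced by any non-anticipating process $g_t\in[g_-,g_+]$, with $p_i$ now the expected fraction of a long time spent in basin $i$. We use convexity to compare diffusion coefficients, as in \cite{Ha}. Define $f$ by $f'=h_1/Z_1$ with $u=g_+^2$ in basin 1, and $f'=h_3/Z_3$ with $u=g_-^2$ in basin 3. Then $f'$ is continuous and $0\le f'\le1$. From (\ref{ode}) and the signs of $h_i'$,
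\be
Dg_t^2f''-G_0'f'\le
\begin{cases} D/Z_1[g_+^2] & \text{in basin 1},\\ -D/Z_3[g_-^2] & \text{in basin 3}.\end{cases}
\label{test}
\ee
The origin contributes no boundary term. For $q=0$ we have $f'(0)=0$, and for $q>0$ the origin is never reached, since the drift of $G_0(r_t)$ is bounded above. The drift of $r_t^3$ is also bounded above, so $\langle f(r_t)\rangle/t\to0$. It\^o's formula then shows that the left side of (\ref{test}) has time average zero, which is the upper bound in (\ref{odds}). Exchanging $g_+$ and $g_-$ reverses (\ref{test}) and gives the lower bound. We have shown the following.

\begin{result}
For It\^o noise and every $\epsilon>0$, raising the noise anywhere in a basin lowers the probability of that basin. The bounds (\ref{odds}) are optimal, and they hold even if the intensity depends on time and on the history.
\end{result}

This is the precise form of the observation in \cite{Ho} that strong noise disfavors a black hole. Noise at $r>r_2$ disfavors the large black hole, and noise at $r<r_2$ favors it. For the Stratonovich rule the density has an extra factor $g$, so every profile satisfies (\ref{odds}) up to a factor $\sqrt\kappa$. The monotonicity then still holds for changes inside $[r_1,r_3]$, because raising $g$ there can only raise $\Psi$ and lower $1/g$.

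We now let $\epsilon\to0$, with either rule. The prefactor in $P_0\propto g^{\lambda-2}e^{-\Psi/D}$ is bounded above and below, so $P_0$ concentrates on the global minima of $\Psi$. Since $\Psi'$ has the sign of $G_0'$, the only candidates are the on-shell states $r_1$ and $r_3$. The choice between them is made by the sign of
\be
I(T)=\Psi(r_3)-\Psi(r_1)=\int_{S_1}^{S_3}\frac{T_H-T}{g^2}\,dS .
\label{area}
\ee
The condition $I=0$ is Maxwell's equal-area rule with Landauer's weight \cite{La,vK}. On differentiating, the endpoint terms vanish and $dI/dT=-\int dS/g^2<0$. Splitting the integral at $r_2$ gives
\be
\frac{\Delta_1}{g_+^2}-\frac{\Delta_3}{g_-^2}<I<\frac{\Delta_1}{g_-^2}-\frac{\Delta_3}{g_+^2}.
\ee
The inequalities are strict because $g$ is continuous. Thus $I(T_-)>0>I(T_+)$, and $I$ has exactly one zero.

Conversely, fix $T$ in the window. The two smoothed steps give opposite signs of $I(T)$. As $I$ is linear in $g^{-2}$, a convex combination of their $g^{-2}$ gives $I(T)=0$.

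\begin{result}
For every profile (\ref{adm}) there is a unique temperature $T_g$ such that, as $\epsilon\to0$, the ensemble concentrates at $r_1$ for $T<T_g$ and on the large black hole $r_3$ for $T>T_g$. The possible values of $T_g$ are exactly the points of $(T_-,T_+)$.
\end{result}

Multiplicative noise therefore does not obstruct the formation of semiclassical black holes. It is true that a minimum of $G$ is in general off shell. For smooth $g$ it is displaced by $-(2-\lambda)Dgg'/G_0''+O(D^2)$. But this is smaller, by a factor of order $\sqrt\epsilon$, than the thermal width $g\sqrt{D/G_0''}$, which is present for additive noise too.

For the Schwarzschild-AdS system the window has a closed form. Here $G_0'=\frac32(r-r_2)(r-r_3)$ with $r_2r_3=1/3$, so
\be
\Delta_1=\tfrac14r_2^2(3r_3-r_2),\qquad \Delta_3=\tfrac14(r_3-r_2)^3 .
\ee
With $\nu=r_3/r_2$ we get $R=(\nu-1)^3/(3\nu-1)$. Solving the cubic (\ref{win}) gives
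\bea
T_\pm&=&\frac{\sqrt3}{4\pi}\,\frac{1+\nu_\pm}{\sqrt{\nu_\pm}},\label{THP}\\
\nu_+&=&1+2\sqrt\kappa\,\cos\left(\frac13\arccos\frac1{\sqrt\kappa}\right),\n\\
\nu_-&=&1+\frac2{\sqrt\kappa}\cosh\left(\frac13\,{\rm arccosh}\sqrt\kappa\right).\n
\eea
At $\kappa=1$ both temperatures equal $T_{HP}=1/\pi$. If the amplitude varies by a factor of two, so that $\kappa=4$, then $T_-\approx0.926\,T_{HP}$ and $T_+\approx1.143\,T_{HP}$.

%%%%%%%%%%%%%%%%%
\section{RN-AdS black hole}

Results 1 and 2 already cover $0<q<1/6$, and it remains to find the window. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $r_1,r_2,r_3$. The quartic $2r^2G_0'=3r^4-4\pi Tr^3+r^2-q^2$ has no linear term, so its fourth root is $-e_3/e_2$. Comparing the other coefficients,
\be
4\pi T=3\left(e_1-\frac{e_3}{e_2}\right),\qquad 1=3\left(e_2-\frac{e_1e_3}{e_2}\right),\qquad q^2=\frac{3e_3^2}{e_2}.
\label{vieta}
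\ee
On shell, $G_0=(r-r^3+3q^2/r)/4$. For any permutation $(i,j,l)$ of $(1,2,3)$, the last two relations in (\ref{vieta}) then give
\bea
G_0(r_j)-G_0(r_i)&=&\frac{r_j-r_i}{4}\left(1-r_i^2-r_ir_j-r_j^2-\frac{3q^2}{r_ir_j}\right)\n\\
&=&\frac{(r_j-r_i)^3(3r_l^2-e_2)}{4e_2}.
\eea
The edges of the window are thus the algebraic curves in the $(q,T)$ plane defined by (\ref{vieta}) and
\be
\left(\frac{r_3-r_2}{r_2-r_1}\right)^3\frac{e_2-3r_1^2}{3r_3^2-e_2}=\kappa^{\pm1}.
\label{RN}
\ee

The window lies inside $(T_m,T_M)$ and closes as $q\to1/6$. For $q\ge1/6$ the function $\Psi$ has a single minimum. Hence the semiclassical coexistence curve ends at the equilibrium critical point for every profile.

The way in which the window closes depends only on $\kappa$. Put $\varrho=(r_3-r_2)/(r_2-r_1)$. As the three roots merge, the left side of (\ref{RN}) tends to $\varrho^3(\varrho+2)/(2\varrho+1)$. To leading order $T_H-T$ is a cubic with these roots. Evaluating it at its two extrema gives
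\be
\lim_{q\to1/6}\frac{T_+-T_-}{T_M-T_m}=\frac{(\varrho-1)(\varrho+2)(2\varrho+1)}{2(\varrho^2+\varrho+1)^{3/2}},\qquad
\frac{\varrho^3(\varrho+2)}{2\varrho+1}=\kappa .
\ee

We can also sharpen the numerical findings of \cite{Ho} on the critical charge at finite $\epsilon$. There a first-order transition means a jump of the global minimum of $G$. The profile with parameter $a>0$ is $g=1+a-\sqrt{a^2-(r-a)^2}$ for $r<a$, and $g=1$ otherwise. By (\ref{G}), $G'$ has the sign of $T_e-T$, where
\be
T_e(r)=\frac{m'}{2\pi r+(2-\lambda)\epsilon\,g|g'|}.
\ee
Where $m'>0$ we have $1/T_e=1/T_H+(2-\lambda)\epsilon g|g'|/m'$, and the last term is nonincreasing. For $q\ge1/6$, therefore, $T_e$ increases strictly there and no jump occurs.

For $0<q<1/6$, $T_H$ decreases just to the left of $r_m$, where $r_m^2=(1+\sqrt{1-36q^2})/6$. If $r_m>a$, then $T_e=T_H$ decreases on an interval, and no point of that interval is ever a minimum of $G$. The global minimum lies to its left at low $T$ and to its right at high $T$, so it must jump.

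Since $r_m>1/\sqrt6$, the critical charge is exactly $1/6$ for all $0<a\le1/\sqrt6$ and all $\epsilon$. For $a=1/2$ and $q=1/10$ we have $r_m=\sqrt{0.3}>a$. The transition described in \cite{Ho} as second order for these values is thus first order, with a jump in $r$ of at least $\sqrt{0.3}-1/2$.

%%%%%%%%%%%%%%%%%
\section{Several order parameters}

With inertia, or with more than one order parameter, multiplicative noise breaks detailed balance and (\ref{G}) has no general analogue. We now show that (\ref{win}) still gives the exact window. The method adapts that of Freidlin and Wentzell \cite{FW}, from whose theory the case of nondegenerate Markovian noise could also be deduced. Our noise need be neither, so we give the argument in full.

Let $X$ take values in an open subset of $\mathbb R^n$, start at a given point, and obey the It\^o equation
\be
dX=[\,b(X)+Dc_t\,]\,dt+\sqrt{2D}\,\sigma_t\,dB,\qquad b=(A-\mu)\nabla H,
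\label{SDE}
\ee
where $B$ is a standard Brownian motion. The free energy $H$ is $C^2$ and has compact sublevel sets. The mobility $\mu(X)$ is smooth, symmetric and positive semidefinite. The matrix $A(X)$ is smooth and antisymmetric, and accounts for inertia. The noise is called admissible if $c_t$ and $\sigma_t$ are non-anticipating and
\be
g_-^2\,\mu(X_t)\le\Sigma_t\equiv\sigma_t\sigma_t^{\mathsf T}\le g_+^2\,\mu(X_t),\qquad |c_t|\le c_0 .
\label{admn}
\ee
The term $Dc_t$ accommodates the choice of stochastic rule. We write $\mathcal L_t=(b+Dc_t)\cdot\nabla+D\,{\rm tr}(\Sigma_t\nabla^2)$. Below, $c$ and $C$ denote positive constants independent of $D$.

We make three assumptions, which are verified for black holes in Sect.~VI.

(A) \emph{Two phases.} The critical points of $H$ form three finite sets $E_1,E_2,E_3$, on which $H$ equals $H_1,H_2,H_3$. The barriers $\Delta_1=H_2-H_1$ and $\Delta_3=H_2-H_3$ are positive. Each component of $\{H<H_2\}$, called a well, contains one critical point and has a point of $E_2$ on its boundary. Each point of $E_2$ borders a well of $E_1$ and a well of $E_3$.

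(B) \emph{Dissipation.} The only complete orbits of $\dot X=A\nabla H$ on which $\mu\nabla H=0$ are the critical points of $H$. At each critical point the ranges of $(\nabla b)^j\mu$, $j\ge0$, span $\mathbb R^n$. Both conditions are automatic if $\mu$ is positive definite.

(C) \emph{Confinement.} There are nonnegative functions $V\in C^2$ and $U$, with compact sublevel sets, such that $\mathcal L_tV\le C-U$ for all admissible noises and all small $D$.

We say that a set $E$ dominates if every neighborhood $N$ of $E$ satisfies
\be
\lim_{D\to0}\ \liminf_{t\to\infty}\ \frac1t\int_0^t\Pr(X_{t'}\in N)\,dt'=1 .
\ee

Let $\Sigma_0$ be a smooth matrix field with $g_-^2\mu\le\Sigma_0\le g_+^2\mu$ and $\Sigma_0(X_t)\le\Sigma_t$. A steered path is a solution of
\be
\dot\varphi=b(\varphi)+2\Sigma_0(\varphi)\,v(t)
\label{steer}
\ee
on a finite interval, with $v$ bounded and measurable. Its cost is $\int v\cdot\Sigma_0(\varphi)v\,dt$.

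Two facts will be used repeatedly. First, by (B) and LaSalle's invariance principle, every orbit of the free flow $v=0$ converges to a critical point. The same is true with $-A$ in place of $A$. Second, any two points close enough to a critical point can be joined at arbitrarily small cost. This is the linear test of control theory \cite[Theorem 3.8]{Co}: if a $C^1$ system has a controllable linearization at an equilibrium, then nearby points can be joined in short time with small controls.

Let $E$ be $E_1$, $E_3$ or their union, and let $H_E$ be the largest value of $H$ on $E$. Choose $h\in(H_E,H_2)$, and let $W$ be the part of $\{H\le h\}$ in the wells of $E$. We shall derive the following criterion.

\medskip
\noindent\emph{Criterion. The set $E$ dominates if there are positive numbers $\theta$ and $s<(h-H_E)/\theta$ such that}

(i) \emph{$\nabla H\cdot\Sigma_t\nabla H\le\theta\,\nabla H\cdot\mu\nabla H$ whenever $X_t\in W$;}

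(ii) \emph{every point can be steered into every neighborhood of $E$ at cost less than $s$.}
\medskip

Take $\eta>0$ so small that $s'\equiv(h-H_E-\eta)/\theta>s+\eta$. Let $N$ be the part of $W$ where $H<H_E+\eta$. It is open, and the free flow does not leave it. Fix a compact set $K$. We first show that, for a large fixed $\tau$, for small $D$, and conditionally on the history up to any time $t$,
\bea
X_t\in W&\Rightarrow&\Pr(X_{t+\tau}\notin N)\le e^{-c/D},\label{e1}\\
X_t\in N&\Rightarrow&\Pr(X\text{ leaves }W\text{ by time }t+t')\le e^{Ct'}e^{-s'/D},\label{e2}\\
X_t\in K&\Rightarrow&\Pr(X_{t+\tau}\in N)\ge e^{-(s+\eta)/D}.\label{e3}
\eea

For (\ref{e1}), the free flow carries the compact set $W$ into a compact subset of $N$ once $\tau$ is large. By Gronwall's inequality, $X$ stays close to the free orbit unless the martingale $\sqrt{2D}\int\sigma\,dB$ exceeds a fixed size. On compact sets its quadratic variation is $O(D)$. The exponential martingale inequality bounds the probability of this event by $e^{-c/D}$. The argument applies equally to any other neighborhood of $E$.

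For (\ref{e2}), put $f=e^{H/D\theta}$. In $W$, condition (i) gives
\be
\mathcal L_tf=\frac{f}{D\theta}\left[\frac{\nabla H\cdot\Sigma_t\nabla H}{\theta}-\nabla H\cdot\mu\nabla H+Dc_t\cdot\nabla H+D\,{\rm tr}(\Sigma_t\nabla^2H)\right]\le Cf .
\ee
So $e^{-Ct}f(X_t)$ is a supermartingale until $H$ reaches $h$. Optional stopping yields (\ref{e2}).

For (\ref{e3}), condition (ii) and continuity let us cover $K$ by finitely many closed balls, each of which is steered into $N$ by a single control at cost less than $s$. We take $\tau$ larger than all their durations and extend the controls by zero. By compactness there is $\delta>0$ such that any path within $\delta$ of one of these steered paths ends in $N$ and has cost at most $s$.

Take the control for a ball containing $X_t$. Put $\phi=\sigma^{\mathsf T}\Sigma^{+}\Sigma_0(X)v$, with $\Sigma^+$ the pseudoinverse, until $X$ leaves the $\delta$-tube around the steered path, and put $\phi=0$ afterwards. Since $0\le\Sigma_0\le\Sigma$, inside the tube we have $\sigma\phi=\Sigma_0v$ and $|\phi|^2\le v\cdot\Sigma_0v$. Thus $\int|\phi|^2dt\le s$. By Girsanov's theorem, $\tilde B=B-\sqrt{2/D}\int\phi\,dt$ is a Brownian motion under a measure $\widetilde{\Pr}$ with
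\be
\frac{d\Pr}{d\widetilde{\Pr}}=\exp\left(-\sqrt{\frac2D}\int\phi\cdot d\tilde B-\frac1D\int|\phi|^2dt\right).
\ee
Under $\widetilde{\Pr}$ the process has the extra drift $2\Sigma_0v$ of (\ref{steer}). By the argument for (\ref{e1}), it stays in the tube with probability at least $3/4$. By Chebyshev's inequality, $|\int\phi\cdot d\tilde B|\le2\sqrt s$ with probability at least $3/4$. The probability in (\ref{e3}) is therefore at least $\frac12\exp(-s/D-2\sqrt{2s/D})$, which suffices.

Now sample the process at the times $t_0+k\tau$, and call the samples $Y_k$. Say that an entry occurs at step $k$ if $Y_k\in N$ and the latest earlier sample in $N\cup W^c$ was in $W^c$. Define an exit by exchanging $N$ and $W^c$. By (\ref{e3}), an entry at step $k+1$ has probability at least $e^{-(s+\eta)/D}\Pr(Y_k\in K\setminus W)$.

Fix an integer $l\ge s'/c$, with $c$ as in (\ref{e1}). At an exit, either one of the previous $l+1$ samples lies in $N$, or all of them lie in $W\setminus N$. By (\ref{e2}) and (\ref{e1}) respectively, an exit at a given step has probability at most $Ce^{-s'/D}$. Entries and exits alternate, so their numbers differ by at most one. Summing over $k$ and averaging over $t_0\in[0,\tau)$, we find
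\be
\limsup_{t\to\infty}\frac1t\int_0^t\Pr(X_{t'}\in K\setminus W)\,dt'\le C\,e^{-(s'-s-\eta)/D}.
\ee
By (C), the long-time average of $\langle U\rangle$ is bounded uniformly in $D$. The fraction of time outside $K$ is thus as small as we please for large $K$. It follows that the fraction in $W$ tends to one. Applying (\ref{e1}) to an arbitrary neighborhood of $E$ completes the proof of the criterion.

To use the criterion we need the cost of leaving a well when $\Sigma_0=g^2\mu$ with a scalar function $g$. Take a point of the well near $E_2$. The flow of $-(A+\mu)\nabla H$ carries it to the bottom of the well. The time reverse of this orbit solves (\ref{steer}) with $v=\nabla H/g^2$, and $H$ is nondecreasing along it. Its cost is
\be
\int\frac{\nabla H\cdot\mu\nabla H}{g^2}\,dt=\int\frac{dH}{g^2}.
\ee
From near $E_2$ one reaches the bottom of an adjacent well of either kind at arbitrarily small cost. We now take $h$ close to $H_2$ and make three choices.

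For $E=E_1\cup E_3$ and $\Sigma_0=g_-^2\mu$, no climbing is needed. So $s$ is arbitrarily small and the criterion holds with $\theta=g_+^2$.

For $E=E_3$ and $\Sigma_0=g_-^2\mu$, any $s>\Delta_1/g_-^2$ will do, again with $\theta=g_+^2$. The criterion holds if $\Delta_1/g_-^2<\Delta_3/g_+^2$.

Finally take $E=E_3$ and the particular noise $\Sigma=\Sigma_0=g^2\mu$. Here $g$ is smooth, equals $g_+$ on the part of $\{H\le h\}$ in the wells of $E_1$, and equals $g_-$ outside those wells. Then $\theta=g_-^2$, and $s$ can be taken close to $\Delta_1/g_+^2$. The criterion holds if $\Delta_1/g_+^2<\Delta_3/g_-^2$.

The roles of $E_1$ and $E_3$ can be exchanged. With $R=\Delta_3/\Delta_1$ we arrive at the following.

\begin{result}
Assume (A), (B) and (C). For every admissible noise, $E_1\cup E_3$ dominates. If $R>\kappa$, then $E_3$ dominates for every admissible noise, and if $R<1/\kappa$, then $E_1$ does. If $1/\kappa<R<\kappa$, either phase can be made dominant by a smooth scalar profile, $\Sigma=g(X)^2\mu$.
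\end{result}

The window thus depends only on the three on-shell free energies and on $\kappa$. Friction and inertia do not enter it.

%%%%%%%%%%%%%%%%%
\section{Kerr-Newman-AdS black hole}

We now let the entropy, the charge and the angular momentum $J$ all fluctuate, at fixed potential $|\Phi|<1$ and angular velocity $|\Omega|<1$ (with $L=1$). Define $r$ by $S=\pi r^2$, and let $m$ be as in (\ref{G0}). The mass formula of \cite{CCK} and the landscape are
\be
M^2=m^2+\left(1+r^{-2}\right)J^2,\qquad H=M-\Omega J-\Phi q-TS .
\ee
As in \cite{Ho}, no extremality bound is imposed on the off-shell states.

Thermal AdS is a singular corner of the $(r,q,J)$ space. We resolve it with coordinates $X=(x,y,z)\in\mathbb R^3$, defined by
\bea
&&r=x^2,\qquad q=xy,\qquad J=\omega j,\\
&&\omega=\frac{x^2}{\sqrt{1+x^4}},\qquad j=\frac z2\sqrt{2\rho^2+z^2},\qquad \rho^2=2m=x^2+x^6+y^2 .\n
\eea
Then $M=(\rho^2+z^2)/2$. Each half-space $x\gtrless0$ is a copy of the state space, and the copies are related by the symmetry $(x,y,z)\to(-x,-y,z)$. This doubling takes the place of the reflecting wall at $r=0$, and thermal AdS is the origin. As a function of $(x\sqrt{1+x^4},y,z)$, $j$ is homogeneous of degree two and smooth away from the origin. Since $\omega=O(x^2)$, $H$ is $C^2$ on $\mathbb R^3$.

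We consider two kinds of dynamics in these coordinates. The overdamped one has $A=0$ and any smooth mobility that is bounded together with its inverse. The inertial one has $\dot X=p$ and $\dot p=-\nabla H-\zeta p+\text{noise}$, with $\zeta>0$. It is of the form (\ref{SDE}) with energy $H+|p|^2/2$, with $A$ the symplectic matrix, and with $\mu={\rm diag}(0,\zeta)$.

We first verify (A). On the plane $x=0$ we have $H=(y^2+z^2)/2$, so only the origin is critical there. At fixed $x>0$, $H$ has a single stationary point, which is its minimum. It is given by
\be
q=\frac{\Phi r}{\gamma},\qquad j=\frac{m\,\Omega\,\omega}{\gamma},\qquad \gamma=\sqrt{1-\Omega^2\omega^2}.
\ee
These points form a curve $\Gamma(x)$, on which $y=\Phi x/\gamma$ and $z=\Omega\omega\rho/\sqrt{\gamma(1+\gamma)}$. The curve is smooth up to $x=0$. Put $w=r^2$, $\alpha=1-\Omega^2$ and $\beta=1-\Phi^2$. Along $\Gamma$,
\be
H=F(w)-\pi Tw,\qquad F=\tfrac12(\beta+\alpha w)\,\ell,\qquad \ell=\sqrt{\frac{w(1+w)}{1+\alpha w}} .
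\ee
The derivative $F'$ is positive and diverges as $w\to0$ and as $w\to\infty$. Differentiating twice,
\bea
8\ell^3(1+\alpha w)^4F''&=&-\beta+\alpha(3-4\beta)w+6\alpha(2-\beta)w^2+\alpha(8+10\alpha-4\beta)w^3\n\\
&&+\,\alpha^2(8+4\alpha-\beta)w^4+3\alpha^3w^5 .
\eea
For $0<\alpha,\beta\le1$ the coefficients change sign exactly once. By Descartes' rule, $F'$ has a single stationary point, a minimum whose value we call $\pi T_m$.

For $T>T_m$ there are thus two black holes, a saddle at $x=x_2$ and a minimum at $x=x_3>x_2$. We take $E_1$ to be the origin, and $E_2$, $E_3$ to be these two points together with their mirror images. On the planes $|x|=x_2$ we have $H\ge H_2$, so the three minima lie in different wells. Every well contains a minimum, so there are no others. The curve $\Gamma$ and its mirror image join each saddle to the two adjacent wells. This proves (A), and adding $|p|^2/2$ does not affect it. Eq.~(\ref{mono}) holds as before, so $R$ increases from $0$ to $\infty$ and (\ref{win}) defines $T_\pm(\Omega,\Phi)$.

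Condition (B) needs checking only in the inertial case. There $p\equiv0$ forces $\nabla H=0$. Also, the momentum directions and their images under $\nabla b$ span the phase space.

For (C) we use the vector field
\be
\mathcal Y=\left(\frac{x+x^5}{1+3x^4},\,y,\,z\right).
\ee
It has bounded derivatives and $|\mathcal Y|^2\le2M$. It satisfies
\be
\mathcal Y\cdot\nabla M=2M,\qquad |\mathcal Y\cdot\nabla J|=2|j|\,\omega\,\frac{2+3x^4}{1+3x^4}\le2M ,
\ee
where we used $|j|\le M$ and $w(2+3w)^2\le(1+w)(1+3w)^2$. The functions $q$ and $S$, and their derivatives along $\mathcal Y$, are $O(M^{2/3})$. As $|\Omega|<1$, each of $H$, $\mathcal Y\cdot\nabla H$ and $|\nabla H|^2$ is therefore at least $cM-C$. By the homogeneity of $j$, the first and second derivatives of $H$ are $O(1+M)$.

In the overdamped case, $V=H+{\rm const}$ now gives $\mathcal L_tV\le C-cM$ for small $D$. In the inertial case we take $V=H+|p|^2/2+\eta\,\mathcal Y\cdot p+{\rm const}$. Then
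\be
\mathcal L_tV=-\zeta|p|^2+\eta\left[p\cdot(\nabla\mathcal Y)p-\mathcal Y\cdot\nabla H-\zeta\,\mathcal Y\cdot p\right]+O(D)(1+M+|p|^2).
\ee
This is at most $C-c(M+|p|^2)$ when first $\eta$ and then $D$ are small. Result 3 therefore applies.

\begin{result}
Let $|\Omega|<1$, $|\Phi|<1$ and $T>T_m$, with overdamped or inertial dynamics. For every admissible noise, thermal AdS dominates if $T<T_-(\Omega,\Phi)$, and the large Kerr-Newman-AdS black hole dominates if $T>T_+(\Omega,\Phi)$. Neither threshold can be improved.
\end{result}

For $\Omega=0$, the rescaling $r\to\sqrt\beta\,r$, $T\to\sqrt\beta\,T$ reduces $H$ on $\Gamma$ to a multiple of the Schwarzschild-AdS free energy. In that case $T_\pm$ is $\sqrt{1-\Phi^2}$ times the value (\ref{THP}).

In Result 2 the transition inside the window was unique. We now show that here the phases can occur in any order. Choose distinct temperatures $T^{(1)},\dots,T^{(n_0)}$ in the window, with landscapes $H^{(i)}$. At each of them choose a target phase, and call the other phase its rival. Denote their barriers by $\Delta^{(i)}$ and $\bar\Delta^{(i)}$, respectively. Inside the window,
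\be
\bar\Delta^{(i)}/g_+^2<\Delta^{(i)}/g_-^2 .
\label{gap}
\ee
The idea is to lay, for each $i$, a thin tube leading out of the rival well. The noise in the tube will act as strong noise at $T^{(i)}$ and as weak noise at all the other chosen temperatures.

We use overdamped dynamics, work in $x\ge0$, and extend everything by the mirror symmetry. Let $\mathcal Z$ be the finite set of $x$-coordinates of the critical points of all the $H^{(i)}$. Let $I_i$ be the open interval of $x$ between the rival and the saddle at $T^{(i)}$. For small $\eta$, choose a smooth function $\psi_i(x)\in[0,1]$ with compact support in $I_i\setminus\mathcal Z$, equal to one at those points of $I_i$ whose distance from $\mathcal Z$ is at least $\eta$. For small $\delta$ put
\be
\Gamma_i(x)=\Gamma(x)+(0,i\delta,0),\qquad \chi_i(X)=\psi_i(x)\,\psi\!\left(\frac{|X-\Gamma_i(x)|}{\delta}\right).
\ee
Here $\psi\in[0,1]$ is smooth, equals one near zero, and vanishes beyond $1/3$. The supports of the $\chi_i$ are the tubes. They are compact and disjoint, and they avoid both $\Gamma$ and the planes $x\in\mathcal Z$.

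Let $e(x)$ be the unit tangent of $\Gamma$. On $I_i$, the function $H^{(i)}$ rises along $\Gamma$ toward the saddle with nonzero slope. For small $\delta$, therefore, $e\cdot\nabla H^{(i)}$ has the same nonzero sign throughout tube $i$. Let $\Pi_i$ be the orthogonal projector onto the plane normal to $\nabla H^{(i)}$. For a large constant $\Lambda$, define
\bea
\mu&=&\Big(1-\sum_i\chi_i\Big)\mathbf 1+\sum_i\chi_i\left(ee^{\mathsf T}+\Lambda\,\Pi_i\right),\n\\
\Sigma&=&g_-^2\,\mu+(g_+^2-g_-^2)\sum_i\chi_i\,ee^{\mathsf T}.
\label{design}
\eea
Both fields are smooth, positive definite, constant outside a compact set, and independent of $T$. They satisfy (\ref{admn}). With $\sigma=\Sigma^{1/2}$, either stochastic rule gives a bounded $c_t$. We check the criterion at $T^{(i)}$, with $H=H^{(i)}$, $\Sigma_0=\Sigma$, and $E$ the target phase.

For (i), the saddle plane separates tube $i$ from $W$. In a tube $l\ne i$,
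\be
\Pi_l\nabla H=\left(T^{(l)}-T^{(i)}\right)\Pi_l\nabla S\neq0,
\ee
because for $x>0$ the vectors $\nabla S$ and $\nabla H^{(l)}$ are parallel only on $\Gamma$. By compactness, $\nabla H\cdot\mu\nabla H\ge c\Lambda\chi_l$ there. Outside the tubes $\Sigma=g_-^2\mu$. Thus (i) holds with
\be
\theta=g_-^2+C(\eta,\delta)/\Lambda .
\ee

For (ii), it suffices to steer from the rival to the saddle. We go in the $y$ direction to $\Gamma_i$, follow $\Gamma_i$ over $I_i$, and return in the $y$ direction.

Consider first the arcs whose $x$-coordinates are at distance at least $\eta$ from $\mathcal Z$. On them $\chi_i=1$, so $\mu\nabla H=(e\cdot\nabla H)e$ and $\Sigma\nabla H=g_+^2\mu\nabla H$. The control $v=\nabla H/g_+^2$ then moves uphill along $\Gamma_i$. The total cost of these arcs is $\int dH/g_+^2\le\bar\Delta^{(i)}/g_+^2+O(\delta)$.

The rest of the route has length $O(\eta+\delta)$, and we traverse it at unit speed. Put $\mu_0=(1-\chi_i)\mathbf 1+\chi_iee^{\mathsf T}$. Along the route $\mu\nabla H=\mu_0\nabla H$ and $\mu_0\dot\varphi=\dot\varphi$. Also $\Sigma\ge g_-^2\mu_0$ and $\mu_0\le\mathbf 1$. The cost per unit time is therefore
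\be
\tfrac14(\dot\varphi+\nabla H)\cdot\mu_0\Sigma^{-1}\mu_0(\dot\varphi+\nabla H)\le\frac{(1+|\nabla H|)^2}{4g_-^2},
\ee
uniformly in $\eta$, $\delta$ and $\Lambda$. Hence (ii) holds with $s=\bar\Delta^{(i)}/g_+^2+O(\eta+\delta)$.

Choose $\eta$ small, then $\delta$ small, then $\Lambda$ large, and take $h$ close to $H_2$. By (\ref{gap}) the criterion is met at every $T^{(i)}$.

\begin{result}
Let $\kappa>1$. Assign thermal AdS or the large black hole, in any manner, to finitely many temperatures in $(T_-,T_+)$. Then there are a smooth mobility and a smooth admissible noise, both independent of time and temperature, for which the assigned phase dominates at each of these temperatures.
\end{result}

An alternating assignment makes the dominant phase change at least $n_0-1$ times. The noise is responsible for this. With the same mobility and $\Sigma=\mu$, Result 3 gives only the equilibrium transition. For $\Omega=0$ the construction works unchanged in the plane $z=0$, so the radius and the charge already suffice.

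%%%%%%%%%%%%%%%%%
\section{Summary}

We have determined how far multiplicative noise of contrast $\kappa$ can change a transition between two black hole phases. In the model of \cite{Ho}, the probability of the large black hole obeys the optimal bounds (\ref{odds}) at every strength of an It\^o noise. Semiclassically, black holes form for every profile, and the transition is confined to the window $1/\kappa<\Delta_3/\Delta_1<\kappa$. The window is given by (\ref{THP}) for the Schwarzschild-AdS system and by (\ref{RN}) for the RN-AdS system. The same law is valid and optimal for the Kerr-Newman-AdS black hole, with inertia and with history-dependent intensity. Inside the window, overdamped motion of one order parameter allows exactly one transition, while two order parameters allow any finite sequence of phases.

These are statements about Langevin models on the landscape, and we have not derived the noise from a microscopic theory. The results for several order parameters concern the limit $\epsilon\to0$ and leave the endpoints $T=T_\pm$ undecided. The friction and noise in (\ref{design}) are built for the purpose and are not claimed to be typical. They show that, if only the contrast is known, the phase cannot be predicted anywhere inside the window. Outside the window, a bound on the contrast is all that is needed to predict it.

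\end{document}
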